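\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{The Existence of Approximately Stable Mechanisms\\ When Preferences Are Independent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clearing house for a two-sided matching market must compete with the side contracts that agents can sign before preferences are fully known. Arnosti, Immorlica and Lucier showed that no mechanism deters all such contracts, even when preferences are independent. We ask how much a deviating coalition must be allowed to gain. Call a mechanism \emph{$\alpha$-stable} if no coalition can multiply the expected utility of each of its members by more than $\alpha$, whatever utilities lie behind their rankings.

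The answer turns on independence. For every independent prior under which it is known who finds whom acceptable, there is a $4$-stable mechanism. The guarantee holds for markets and coalitions of every size, both ex-ante and in the interim, and the mechanism is ordinal and Bayesian incentive compatible. Moreover, with $n$ agents per side, a single mechanism that does not know the prior is $O(\log n\log\log n)$-stable in the interim at \emph{every} independent prior. With correlated preferences the best factor is $\Theta(n)$: at some priors, no mechanism improves on the guarantee of a uniformly random matching by more than a constant factor.
\end{abstract}

\section{Introduction}

Many markets for new professionals are organized around a clearing house, which collects rankings and announces a matching on a fixed date. A clearing house succeeds only if workers and firms are willing to wait for it. The usual advice is to select a stable matching, so that no group regrets having waited once all preferences are on the table \citep{roth91}. But the decision to wait is made earlier, under uncertainty, and markets with stable clearing houses have unraveled nonetheless \citep{rothxing}.

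\citet{ail} showed that a better algorithm cannot remove this problem. If agents can contract when they know only their own preferences (in the \emph{interim}), or before they know even those (\emph{ex-ante}), then every mechanism is blocked by some coalition. For interim deviations this is so even if the mechanism is tailored to the prior, and even if that prior is independent and uniform.

Their theorems leave open how severe the problem is. Side contracts are costly to arrange and hard to enforce, so it matters whether the temptation to sign one can be kept bounded or must grow with the market. We call a mechanism $\alpha$-stable if no coalition can give each member more than $\alpha$ times the expected utility that the mechanism offers. The mechanism sees only rankings. The coalition may use lotteries, may write a contract contingent on everyone's preferences, and may exploit any utilities consistent with its members' rankings. A mechanism that always selects a stable matching need not be $\alpha$-stable for any $\alpha$. A uniformly random matching is $n$-stable when there are $n$ agents per side.

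Our main finding is that when preferences are independent, one can do far better. We consider two cases. In the first, the clearing house knows the prior, and each agent's set of acceptable partners is known, although his or her ranking of them is not. This covers complete preference lists, and it covers the examples behind both impossibility theorems of \citet{ail}. We construct a $4$-stable mechanism for every such prior (Theorem~\ref{thm:four}). It withstands ex-ante and interim deviations simultaneously, and even coalitions whose members pool all their private information. It does not need to observe preferences, because truthful reporting is an equilibrium. With a factor of $32$, truthful reporting can be made a dominant strategy (Theorem~\ref{thm:ds}). No factor below $3/2$ is possible in general.

In the second case, the clearing house observes the realized rankings but knows nothing about the prior, and acceptability may be uncertain as well. We give one mechanism that is $O(\log n\log\log n)$-stable in the interim at every independent prior (Theorem~\ref{thm:free}). Neither ``independent'' nor ``in the interim'' can be dropped from this statement. If preferences may be correlated, or if contracts may be signed ex-ante, the best factor becomes $\Theta(n)$ (Theorems~\ref{thm:corr} and~\ref{thm:exante}).

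The difficulty in both cases is that a coalition chooses the event on which it forms. Conditional on that event, its members' preferences may look nothing like the prior, so it is not enough to balance supply and demand on average. Our mechanisms instead make sure that every coalition has one member whom it cannot tempt. They do so by letting agents choose their partners, giving precedence to those who are themselves in demand.

\section{Related Work}

\citet{rothxing} document unraveling in many markets, and \citet{lirosen} and \citet{halaburda} study models in which uncertainty leads agents to contract ahead of a stable match. The closest work to ours is that of \citet{ail}, whose model and blocking notions we adopt. \citet{pv} prove an impossibility theorem of the same kind for trade with transfers. To our knowledge, no nontrivial bound on the gains from deviation was previously known in the model of \citet{ail}.

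The coalitional question goes back to \citet{wilson}. His \emph{coarse core} allows a coalition to act only on commonly known events, while his \emph{fine core} allows it to share information, and can be empty. \citet{duttavohra} study an intermediate notion in which members draw inferences from one another's willingness to deviate. \citet{forges} shows that the ex-ante incentive compatible core of an assignment game with transfers is nonempty. \citet{ksw} and \citet{ks} obtain approximate interim cores in large quasilinear economies, under conditions such as informational smallness. Their approximations become exact in the limit, whereas ours do not. On the other hand, we need neither transfers nor a large market. Theorem~\ref{thm:four} can be read as saying that a constant-factor relaxation of the fine core is nonempty.

A separate literature asks which given matchings survive the inferences of potential blocking pairs \citep{lmps,bikh,liu}, or studies strategic reporting to a stable mechanism under incomplete information \citep{roth89,fry}. Multiplicative relaxations of stability have been studied under complete information, both for matching \citep{adn} and for public goods \citep{fms}.

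Our proofs borrow three ideas. The first is the reason that top trading cycles selects a core allocation \citep{ss}: the first member of a coalition to trade could have had anything that the coalition owns. The second is to replace trading cycles by balanced flows, found from a stochastic matrix, as in \citet{yuzhang} and \citet{leshnolo}. Lemma~\ref{lem:menus} applies this method to the prior. The third is the rationing rule that grants every request with probability exactly one half, which is the single-item case of the rule of \citet{alaei}; see also \citet{fsz}. Our contribution in Theorem~\ref{thm:four} is to show that rationing in the order produced by the trading procedure gives a guarantee that survives any conditioning by a coalition. Theorem~\ref{thm:free} requires a different argument.

\section{Model and Notation}

There is a set $M$ of $n$ men and a set $W$ of $n$ women, and $A=M\cup W$. (Unequal sides can be padded with agents who accept nobody.) The \emph{list} $P_a$ of agent $a$ strictly ranks the agents on the other side together with $a$, which stands for being unmatched. We write $b\succeq_a b'$ if $P_a$ ranks $b$ at least as high as $b'$. Partners ranked above $a$ are \emph{acceptable} to $a$, and two agents are \emph{compatible} if each is acceptable to the other. A profile of lists is denoted $P$, and its restriction to $S\subseteq A$ is $P_S$.

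A \emph{mechanism} $\phi$ maps each profile to a random matching of compatible pairs. The partner of $a$ is $\phi(P)(a)$. A \emph{contract} for a nonempty coalition $S\subseteq A$ is a mechanism that matches no member of $S$ to a nonmember. Contracts may depend on the entire profile and need not be incentive compatible.

The profile is drawn from a common prior $\psi$. The prior is \emph{independent} if $\psi=\prod_a\psi_a$, where the distributions $\psi_a$ are arbitrary and may differ across agents. It has \emph{known acceptability} if each agent has the same set of acceptable partners at every profile in its support.

A \emph{utility} for $a$ assigns to each list $P_a$ a function $u_a(\cdot\,;P_a)$ that weakly respects the list and has $u_a(a;P_a)=0$. We abbreviate the random variable $u_a(\phi(P)(a);P_a)$ to $u_a(\phi)$. It is never negative. Expectations are over both the profile and the randomness of the mechanism, and $\alpha\ge1$ throughout.

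\begin{definition}[Ex-Ante Stability]
Coalition $S$ {\bf $\alpha$-blocks $\phi$ ex-ante} at $\psi$ if there are a contract $\phi'$ and utilities such that $\E[u_a(\phi')]>\alpha\,\E[u_a(\phi)]$ for each $a\in S$. If no coalition does so, $\phi$ is {\bf ex-ante $\alpha$-stable at $\psi$}.
\end{definition}

\begin{definition}[Interim Stability]\label{def:interim}
Coalition $S$ {\bf $\alpha$-blocks $\phi$ in the interim} at $\psi$ if there are a contract $\phi'$, utilities, and nonempty sets of lists $(R_a)_{a\in S}$ such that for each $a\in S$ and $t\in R_a$,
\begin{enumerate}
\item the event $Y_a(t)=\{P_a=t,\text{ and }P_b\in R_b\text{ for all }b\in S\}$ has positive probability, and
\item $\E[u_a(\phi')\mid Y_a(t)]>\alpha\,\E[u_a(\phi)\mid Y_a(t)]$.
\end{enumerate}
If no coalition does so, $\phi$ is {\bf interim $\alpha$-stable at $\psi$}.
\end{definition}

Here $R_a$ is the set of lists with which $a$ signs, and $Y_a(t)$ is what $a$ knows upon learning that everybody has signed. \citet{ail} also require that agents with lists outside $R_a$ not wish to sign. This makes no difference, because a contract can leave everyone unmatched whenever some member's list is outside the prescribed set.

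Their definitions ask that the contract stochastically dominate the mechanism for every member. Such a contract matches only compatible pairs on the event that it is signed, and it raises every utility that strictly respects the lists. Hence a coalition that blocks in their sense $1$-blocks in ours, and their theorems rule out $\alpha=1$. Our negative results use utilities with values in $\{0,1\}$. Since blocking is defined by strict inequalities, these can be perturbed to respect the lists strictly.

Finally, a mechanism is \emph{Bayesian incentive compatible} at $\psi$ if, when others report truthfully, a truthful report maximizes each agent's expected utility, for every list that he or she may have and every utility.

\section{Results}

We start with a sufficient condition that handles both notions of stability at once. Say that $\phi$ is \emph{$\delta$-anchored} at $\psi$ if every coalition $S$ contains an agent $a$, its \emph{anchor}, such that
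\[
\Pr\big(\phi(P)(a)\succeq_a b\mid P_S\big)\ge\delta
\]
for every realization of $P_S$ with positive probability and every $b\in S$ compatible with $a$. The anchor may depend on $S$, but not on $P_S$.

\begin{lemma}\label{lem:anchor}
If $\phi$ is $\delta$-anchored at $\psi$, then it is ex-ante and interim $(1/\delta)$-stable at $\psi$.
\end{lemma}
\begin{proof}
Let $a$ be the anchor of $S$, and fix $P_S$. Let $v$ be $a$'s utility for his favorite compatible member of $S$, or zero if there is none. A contract gives $a$ at most $v$, and $\phi$ gives him at least $\delta v$ in expectation. Hence $\E[u_a(\phi')\mid Y]\le\E[u_a(\phi)\mid Y]/\delta$ for every contract $\phi'$ and every event $Y$ of positive probability that is determined by $P_S$.
\end{proof}

Since $Y$ is arbitrary, the conclusion also holds when the members of $S$ reveal their lists to one another before deciding.

\subsection{Known Priors}

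\begin{theorem}\label{thm:four}
For every independent prior with known acceptability, there is a Bayesian incentive compatible mechanism that is $\frac14$-anchored, and hence both ex-ante and interim $4$-stable.
\end{theorem}

Under known acceptability, the compatible pairs are fixed. For $T\subseteq A$ and distinct $a,b\in T$, let $Q_T(a,b)$ be the probability that $b$ is $a$'s favorite compatible agent in $T$. Put $Q_T(a,a)=1$ if $T$ contains nobody compatible with $a$, and $Q_T(a,a)=0$ otherwise. Then $Q_T$ is a stochastic matrix on $T$, which we extend by zeros to $A$.

The next lemma orders the agents and gives each a random menu. Each menu contains all later agents, yet nobody is requested more than once in expectation.

\begin{lemma}\label{lem:menus}
There is an ordering $a_1,\dots,a_{2n}$ of $A$, with tails $T_j=\{a_j,\dots,a_{2n}\}$, and there are numbers $x_j(a)\ge0$, vanishing unless $a\in T_j$, such that for every $b\in A$,
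\[
\sum_j x_j(b)=1\qquad\text{and}\qquad \sum_j\sum_a x_j(a)\,Q_{T_j}(a,b)=1 .
\]
\end{lemma}
\begin{proof}
Give each agent a budget of $1$, and let $T_1=A$. At step $j$, take a stationary distribution $\pi$ of $Q_{T_j}$. Let $x_j$ be the largest multiple of $\pi$ (possibly zero) that exceeds no agent's remaining budget, and subtract $x_j$ from the budgets. Some agent in $T_j$ now has budget zero. Call this agent $a_j$, and put $T_{j+1}=T_j\setminus\{a_j\}$.

Every agent leaves with budget zero, which gives the first equation. Stationarity gives $\sum_a x_j(a)Q_{T_j}(a,b)=x_j(b)$, and summing over $j$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
For $a$ and $b$ on opposite sides, let $r(a,b)=\sum_jx_j(a)Q_{T_j}(a,b)$. Let $s(a,b)$ be the sum of $r(a',b)$ over the agents $a'$ on $a$'s side who precede $a$. By Lemma~\ref{lem:menus}, $s(a,b)\le1$. The mechanism tosses a fair coin to decide which side chooses. The agents on that side then move in the order of the lemma.
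\begin{enumerate}
\item Agent $a$ draws an index $j$ with probability $x_j(a)$, and requests his favorite compatible agent $b\in T_j$, if there is one.
\item If $b$ is still unmatched, the request is granted with probability $1/(2-s(a,b))$. An agent whose request is not granted stays unmatched.
\end{enumerate}
An agent who reports a set of acceptable partners other than the known one is left unmatched.

Condition on the choosing side. Whether $b$ is unmatched at $a$'s turn depends only on the lists and random draws of agents who precede $a$. We claim that it has probability $1-s(a,b)/2$. If this holds for $a$, then by independence a request from $a$ to $b$ is granted with probability
\begin{equation}\label{eq:half}
\frac{1-s(a,b)/2}{2-s(a,b)}=\frac12 .
\end{equation}
So $a$ is matched to $b$ with probability $r(a,b)/2$, and the claim holds for the next chooser. It holds for the first chooser, and thus for all of them. By independence, \eqref{eq:half} remains valid conditional on the lists of $a$ and of any agents who follow $a$.

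Now let $a$ be the first member of a coalition $S$ in the ordering, and condition on $P_S$. With probability $1/2$, $a$'s side chooses. Every menu that $a$ can draw contains $S$, so he requests someone at least as good as every compatible member of $S$. By \eqref{eq:half}, the request is granted with probability $1/2$. The mechanism is therefore $\frac14$-anchored, and Lemma~\ref{lem:anchor} applies.

As for incentives, an agent's ranking is ignored when the other side chooses. When his own side chooses, his report does not affect his menu, and any request from that menu succeeds with probability $1/2$. He can do no better than to request his true favorite.
\end{proof}

The intuition is that a coalition can select for unusual preferences among its own members, but it cannot alter the distribution of anyone else's. Its first member competes only with outsiders, whose demand the prior predicts correctly. The mechanism is also easy to compute: given the matrices $Q_T$, it requires $2n$ stationary distributions. Appendix~\ref{app:other} extends the construction to many-to-one markets and to team formation.

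The incentive guarantee above relies on agents' beliefs about one another. This reliance can be removed at the price of a larger constant, as we prove in Appendix~\ref{app:ds}.

\begin{theorem}\label{thm:ds}
For every independent prior with known acceptability, some lottery over serial dictatorships is $\frac1{32}$-anchored. In particular, it is ex-ante and interim $32$-stable, and truthful reporting is a dominant strategy for both sides.
\end{theorem}

The following example shows that the constant in Theorem~\ref{thm:four} cannot be brought close to one, and that stable matchings do not provide any constant.

\begin{example}\label{ex:cycle}
There are four agents per side, all lists are complete, and the prior is concentrated on a profile that begins as follows.
\[
\begin{array}{ll@{\qquad\qquad}ll}
P_{m_1}:& w_1,w_3,\dots & P_{w_1}:& m_2,m_3,\dots\\
P_{m_2}:& w_2,w_4,\dots & P_{w_2}:& m_1,m_4,\dots\\
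P_{m_3}:& w_1,\dots & P_{w_3}:& m_1,\dots\\
P_{m_4}:& w_2,\dots & P_{w_4}:& m_2,\dots
\end{array}
\]
\end{example}

\begin{lemma}
In Example~\ref{ex:cycle}, no mechanism is $\alpha$-stable for $\alpha<3/2$, and a mechanism that always selects a stable matching is not $\alpha$-stable for any $\alpha$.
\end{lemma}
\begin{proof}
The two notions of stability coincide at this prior. Let $S=\{m_1,w_1,m_2,w_2\}$. First choices form a cycle on $S$, so a coin toss gives each member his or her first choice with probability $1/2$.

Each $a\in S$ is ranked first by $a$'s second choice. An $\alpha$-stable mechanism must therefore give $a$ one of $a$'s top two partners with probability at least $1/\alpha$, or this pair $\alpha$-blocks. The predecessor of $a$ on the cycle is not among those two. So each member of $S$ gets a first choice with probability at most $1-1/\alpha$. If members value only first choices, $S$ then $\alpha$-blocks unless $1/2\le\alpha(1-1/\alpha)$, that is, unless $\alpha\ge3/2$. A stable matching gives every member of $S$ a top-two partner, and so gives none of them a first choice.
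\end{proof}

\subsection{Unknown Priors}

We now require one mechanism to work for all independent priors. As in \citet{ail}, the clearing house observes the realized profile.

\begin{theorem}\label{thm:free}
For each $n$ there is a mechanism $\phi^*$ that is interim $O(\log n\log\log n)$-stable at every independent prior. At every independent prior with known acceptability, $\phi^*$ is both ex-ante and interim $O(\log n)$-stable.
\end{theorem}

Without the prior, precedence must be computed from the profile itself. The leading member of a coalition is then random, and each member might lead only rarely. Worse, the events on which an agent conditions might be exactly those that lower his precedence. We address these problems with a measure of precedence that no one agent's list can change much for anyone else.

We need a standard fact about serial dictatorship. A \emph{request} is an ordered list of agents. In a sequence of requests, each in turn takes the first agent on its list who is not yet taken, if there is one.

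\begin{lemma}\label{lem:insert}
If one request is inserted anywhere in a sequence, the new set of taken agents consists of the old set and at most one more agent.
\end{lemma}
\begin{proof}
This is true just after the inserted request. Suppose that before some later request the two sets are $U$ and $U\cup\{e\}$. Either this request behaves identically in both runs, or it takes $e$ in the old run and at most one other agent in the new run. In both cases the property is preserved. If the two sets are ever equal, they stay equal.
\end{proof}

Given a profile $P$ and a vector $z\in[0,1]^A$, define a random \emph{trial} as follows. Independently, each agent $a$ is \emph{passive} with probability $1/10$, a \emph{chooser} with probability $z(a)/400$, and \emph{idle} otherwise. In a fixed order, each chooser takes his or her favorite compatible passive agent who is not yet taken, if there is one. The result is a matching. Let
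\[
F(P,z)(b)=\Pr(b\text{ is taken}\mid b\text{ is passive})=10\,\Pr(b\text{ is taken}).
\]

\begin{lemma}\label{lem:trial}
Let $z,z'\in[0,1]^A$, and let $P,P'$ differ only in the list of agent $c$. Then
\begin{enumerate}
\item $\|F(P,z)-F(P,z')\|_1\le\|z-z'\|_1/40$;
\item $\|F(P,z)-F(P',z)\|_1\le4$;
\item $|F(P,z)(b)-F(P',z)(b)|\le1/8$ for all $b\ne c$, and also for $b=c$ if the two lists of $c$ have the same acceptable partners.
\end{enumerate}
\end{lemma}
\begin{proof}
Under any coupling of two trials, the $\ell_1$ distance between the values of $F$ is at most $10$ times the expected size of the symmetric difference of the taken sets.

For the first part, couple the trials so that the passive agents coincide and the sets of choosers differ in $\|z-z'\|_1/400$ agents in expectation. Then apply Lemma~\ref{lem:insert} once for each such agent.

For the other parts, use the same roles in both trials. If $c$ is idle, the trials agree. If $c$ is a chooser, then by Lemma~\ref{lem:insert} each taken set is within one agent of the set obtained when $c$ is idle, so they differ in at most two agents.

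Suppose that $c$ is passive, and compare either trial to the one in which $c$ is idle. If nobody takes $c$, the two agree. If some chooser $d$ takes $c$, then all other choosers act as they would if both $c$ and $d$ were idle, and restoring $d$ as a chooser adds at most one taken agent. So apart from $c$, each taken set is again within one agent of the set obtained when $c$ is idle. The two therefore differ in at most three agents. The second part follows, since $10\,(3/10+2/400)\le4$.

For the third part, condition on $b$ being passive. If $b\neq c$, then $c$ is idle with probability at least $1-1/10-1/400>7/8$. If $b=c$, the trial uses $c$'s list only through its set of acceptable partners.
\end{proof}

We can now define the mechanism. Let $z_0^P(a)=1$ for all $a$, and let $z^P_{h+1}=F(P,z^P_h)$. Thus an agent's chance of choosing in one round is proportional to the demand for that agent in the round before. Let $L$ be the least integer with $40^L>4n$.

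\begin{quote}
On profile $P$, the mechanism $\phi^*$ draws $h$ uniformly from $\{0,\dots,L-1\}$, runs the trial with vector $z_h^P$, and outputs its matching.
\end{quote}

The vectors $z_h^P$ are deterministic functions of $P$. Since $F(P,0)=0$, Lemma~\ref{lem:trial} gives $\|z_h^P\|_1\le2n/40^h$, so every entry of $z_L^P$ is below $1/2$. Define the \emph{standing} of $a$ by
\[
\ell_a(P)=\big|\{h\in\{0,\dots,L-1\}: z_h^P(a)\ge1/2\}\big| .
\]
Say that $P'$ is \emph{close to $P$ for $a$} if $|z^P_h(a)-z^{P'}_h(a)|\le1/4$ for all $h$.

\begin{lemma}\label{lem:close}
If $P$ and $P'$ differ only in the list of $c$, then they are close for every $b\ne c$. They are also close for $c$ if the two lists of $c$ have the same acceptable partners.
\end{lemma}
\begin{proof}
Let $d_h=\|z_h^P-z_h^{P'}\|_1$. Then $d_0=0$, and $d_{h+1}\le4+d_h/40$ by the first two parts of Lemma~\ref{lem:trial}. So $d_h\le5$ for all $h$. By the first and third parts, $|z^P_{h+1}(b)-z^{P'}_{h+1}(b)|\le1/8+5/40=1/4$ for the agents $b$ in question.
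\end{proof}

The next bound is linear in the standings. This will allow us to take expectations without knowing how the standings of different agents are correlated. Put $\delta=1/(64000L)$.

\begin{lemma}\label{lem:key}
Let $a$ and $b$ be compatible at $P$. If $P'$ is close to $P$ for $a$, and $P''$ is close to $P$ for $b$, then
\[
\Pr\big(\phi^*(P)(a)\succeq_a b\big)\ \ge\ \delta\,\big(\ell_a(P')-\ell_b(P'')+1\big).
\]
\end{lemma}
\begin{proof}
Call $h\in\{0,\dots,L-1\}$ \emph{good} if $z^P_h(a)\ge1/4$ and $z^P_{h+1}(b)\le3/4$. At least $\ell_a(P')$ values of $h$ satisfy the first condition. If $h$ fails the second, then $z_{h+1}^{P''}(b)>1/2$, so $h+1\ne L$ and $h+1$ is counted in $\ell_b(P'')$. The index $0$ is also counted in $\ell_b(P'')$, so at most $\ell_b(P'')-1$ values of $h$ fail. Hence at least $\ell_a(P')-\ell_b(P'')+1$ values are good.

Consider the trial for a good $h$. With probability at least $\frac1{10}\cdot\frac14$, agent $b$ is passive and is not taken by any chooser who precedes $a$. This event is determined by the roles of the agents on $b$'s side and of the agents on $a$'s side who precede $a$. It is therefore independent of the event that $a$ is a chooser, which has probability at least $1/1600$. When both events occur, $a$ gets $b$ or someone better. So each good $h$ contributes at least $1/(64000L)$.
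\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Fix an independent prior $\psi$, a coalition $S$, and sets $R_a$ satisfying the first condition of Definition~\ref{def:interim}. Let $q$ be $\psi$ conditioned on $P_b\in R_b$ for all $b\in S$. Then $q$ is also independent, and conditioning $\psi$ on $Y_a(t)$ is the same as conditioning $q$ on $P_a=t$. Choose $a\in S$ and $t\in R_a$ to maximize
\[
\sigma(a,t)=\E_q[\ell_a(P)\mid P_a=t].
\]
We show that no contract can offer much to agent $a$ with list $t$.

Take any $b\in S$ and $s\in R_b$ such that the lists $t$ and $s$ make $a$ and $b$ compatible. Draw $P$ from $q$ given $P_a=t$ and $P_b=s$. Obtain $P'$ from $P$ by redrawing $b$'s list from $q_b$, and obtain $P''$ from $P$ by redrawing $a$'s list from $q_a$. By Lemma~\ref{lem:close}, $P'$ is close to $P$ for $a$, and $P''$ is close to $P$ for $b$. By independence, $\E[\ell_a(P')]=\sigma(a,t)$ and $\E[\ell_b(P'')]=\sigma(b,s)$. Taking expectations in Lemma~\ref{lem:key} gives
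\begin{equation}\label{eq:pair}
\Pr\nolimits_q\big(\phi^*(P)(a)\succeq_a b\mid P_a=t,\ P_b=s\big)\ge\delta\,\big(\sigma(a,t)-\sigma(b,s)+1\big)\ge\delta .
\end{equation}

It remains to combine these bounds over the members who might accept $a$. In this paragraph and the next, probabilities are under $q$ given $P_a=t$. Fix $k$ no larger than the number of partners acceptable under $t$. Let $G$ be the event that $\phi^*$ gives $a$ one of his top $k$ partners, and let $B$ be the set of members of $S$ among those $k$. For $b\in B$, let $E_b$ be the event that $b$ finds $a$ acceptable. These events are independent, and \eqref{eq:pair} gives $\Pr(G\cap E_b)\ge\delta\Pr(E_b)$. If $\sum_{b\in B}\Pr(E_b)\le1$, let $B'=B$. Otherwise let $B'$ be a minimal subset of $B$ on which this sum exceeds $1$. In either case $\mu=\sum_{b\in B'}\Pr(E_b)$ is at most $2$, and no contract gives $a$ a top-$k$ partner with probability above $\mu$.

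Let $X=\sum_{b\in B'}\one_{E_b}$, and let $r$ be the least positive integer with $2^r/r!\le\delta/2$. By independence and a union bound over sets of $r$ events,
\[
\E[X\one_{X>r}]=\sum_{b\in B'}\Pr(E_b)\Pr(X-\one_{E_b}\ge r)\le\mu\cdot\frac{\mu^r}{r!}\le\frac{\delta\mu}2 .
\]
Therefore $\delta\mu\le\E[X\one_G]\le r\Pr(G)+\delta\mu/2$, and so $\mu\le(2r/\delta)\Pr(G)$. On acceptable partners, every utility is a nonnegative combination of top-$k$ indicators. Hence no contract multiplies $a$'s expected utility by more than $2r/\delta$. Since $1/\delta=O(\log n)$ and $r=O(\log(1/\delta))$, the first statement follows.

Now suppose that acceptability is known. Given $P_a=t$, the favorite compatible member $b$ of $S$ is then determined, and no contract gives $a$ anyone better. (If there is no such member, contracts give $a$ nothing.) So \eqref{eq:pair} gives interim $(1/\delta)$-stability directly.

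For ex-ante stability, choose $a\in S$ to maximize $\E_\psi[\ell_a(P)]$. Fix a list $t$ in the support of $\psi_a$ and a compatible $b\in S$. Draw $P$ from $\psi$ given $P_a=t$, and obtain $P'=P''$ by redrawing $a$'s list. This profile has distribution $\psi$, and by Lemma~\ref{lem:close} it is close to $P$ for both $a$ and $b$. Lemma~\ref{lem:key} yields $\Pr(\phi^*(P)(a)\succeq_ab\mid P_a=t)\ge\delta$. Taking $b$ to be $a$'s favorite compatible member of $S$ and averaging over $t$ completes the proof.
\end{proof}

\subsection{The Limits of Approximate Stability}

There is a trivial mechanism that is $n$-stable at every prior, both ex-ante and in the interim. It draws a uniformly random perfect matching and separates the incompatible pairs. At every profile, this gives each agent his or her favorite compatible partner with probability $1/n$. Without independence, this guarantee is optimal up to a constant, even for a clearing house that knows the prior.

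\begin{theorem}\label{thm:corr}
For each $n\ge3$ there is a prior at which no mechanism is interim $\alpha$-stable for any $\alpha<(n-2)/36$.
\end{theorem}
\begin{proof}
Write $\langle y\rangle$ for the list on which only $y$ is acceptable, and $\langle y,*\rangle$ for the list on which $y$ is first and everyone is acceptable. In both, the agents other than $y$ appear in a fixed order.

\begin{example}\label{ex:corr}
A state consists of a side, distinct agents $b,d,f$ on that side, distinct agents $c,e$ on the other side, and a bit. All states are equally likely. The five named agents have lists
\[
P_b=\langle c,*\rangle,\quad P_c=\langle d\rangle,\quad P_d=\langle e\rangle,\quad P_e=\langle f\rangle,\quad P_f=\langle c\rangle .
\]
The remaining agents on $b$'s side have list $\langle c\rangle$. The remaining $n-2$ agents on the other side are \emph{suitors}. According to the bit, they all have list $\langle b\rangle$ or all have list $\langle b,*\rangle$.
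\end{example}

The compatible pairs are exactly those formed by $b$ and a suitor. In particular, only a suitor can receive a first choice. Let every agent value a first choice at one and all other acceptable partners at zero.

Let $S$ consist of three men and three women. For $a\in S$, let $R_a$ contain the six lists $\langle y\rangle$ and $\langle y,*\rangle$ with $y\in S$ on the other side. Let $\Omega_S$ be the set of states in which every member's first choice lies in $S$. In every state, $S$ contains a suitor. Following first choices from that suitor shows that a state is in $\Omega_S$ if and only if $b,c,d,e,f\in S$. Hence $|\Omega_S|=2\cdot6\cdot6\cdot2=144$, and in each of these states $S$ contains exactly one suitor. For each $a\in S$ and $t\in R_a$, exactly four states of $\Omega_S$ make $a$ a suitor with list $t$.

Fix a mechanism $\phi$. Choose $S$ uniformly at random, and then a state uniformly from $\Omega_S$. Given the state, the suitor in $S$ is uniform among the $n-2$ suitors, so $\phi$ matches this suitor with probability at most $1/(n-2)$. Thus for some $S$, the probabilities that $\phi$ matches the suitor in $S$ sum to at most $144/(n-2)$ over $\Omega_S$.

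Let this coalition contract to match its compatible pair whenever it has exactly one. If $Y_a(t)$ consists of $N$ states, then conditional on $Y_a(t)$ the contract gives $a$ expected utility $4/N$, while $\phi$ gives at most $144/((n-2)N)$. So $S$ $\alpha$-blocks for every $\alpha<(n-2)/36$.
\end{proof}

In Example~\ref{ex:corr}, an agent cannot tell from his own list whether he is a suitor. The members of $S$ agree to favor whichever of them turns out to be one, and the clearing house cannot do the same for every possible coalition.

The first statement of Theorem~\ref{thm:free} also has no ex-ante counterpart.

\begin{theorem}\label{thm:exante}
For $n\ge2$ and every mechanism, there is an independent prior at which that mechanism is not ex-ante $\alpha$-stable for any $\alpha<\lfloor n/2\rfloor/14$.
\end{theorem}
\begin{proof}
Let $k=\lfloor n/2\rfloor$.

\begin{example}
Form disjoint groups $G_0,G_2$ of $k$ men and $G_1,G_3$ of $k$ women, with indices modulo $4$. Any agent left over accepts nobody. An agent in $G_i$ is \emph{closed} if he or she accepts only $G_{i+1}$, and \emph{open} if he or she accepts $G_{i+1}$ followed by $G_{i-1}$. Each group is ranked in a fixed order. Given $S=\{s_0,s_1,s_2,s_3\}$ with $s_i\in G_i$, the prior $\psi_S$ makes each $s_i$ open independently with probability $1/k$. All other agents in the groups are closed.
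\end{example}

Let agents value their top $k$ partners at one and other acceptable partners at zero. Then $s_i$ can receive positive utility only when $s_{i+1}$ is open. At the profile in which a single agent $y\in G_{i+1}$ is open, the mechanism matches at most one member of $G_i$ to $y$. Let $p_i$ be the probability that it matches $s_i$ to $s_{i+1}$ when only $s_{i+1}$ is open. Averaging over $S$ shows that $\sum_ip_i\le4/k$ for some $S$. At $\psi_S$, the expected utility of $s_i$ is then at most $\frac1k(\frac4k+\frac3k)=7/k^2$, where the second term bounds the chance that another member is open too.

The coalition can toss a coin to select a parity and, for each $i$ of that parity, match $s_i$ to $s_{i+1}$ if the latter is open. This gives each member $1/(2k)$, which is at least $k/14$ times what the mechanism offers.
\end{proof}

\section{Discussion}

No clearing house can remove every incentive to contract early. We have shown that with independent preferences, it can limit that incentive. If the prior and the acceptable partners are known, the gain can be held to a constant factor, however large the market or the coalition. If neither is known, interim gains can be held to a nearly logarithmic factor. With correlated preferences, nothing substantially better than the guarantee of a random matching is possible.

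\citet{ail} suggest that clearing houses may survive because side contracts are difficult to enforce. Our results make one version of this precise. Suppose that a side contract is carried out only with probability $p$, and that otherwise its signers, having missed the match, remain unmatched. Then a $(1/p)$-stable mechanism admits no profitable deviation at all. In the setting of Theorem~\ref{thm:four}, $p\le1/4$ suffices at every market size. In Example~\ref{ex:corr}, contracts remain profitable until $p$ is of order $1/n$.

These are existence results, and the mechanisms are not proposals for practice. They do not select stable matchings, they leave many agents unmatched, and we have not optimized the large constant in Theorem~\ref{thm:free}. The stability guarantees survive any further matching of the leftover agents, although the incentive guarantees may not. Likewise, running the mechanism of Theorem~\ref{thm:four} with probability $\varepsilon$ and deferred acceptance otherwise is $(4/\varepsilon)$-stable.

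Two gaps remain. The best stability factor in the setting of Theorem~\ref{thm:four} lies between $3/2$ and $4$. More importantly, we do not know whether the factor in Theorem~\ref{thm:free} must grow with $n$, or whether a single mechanism is interim $O(1)$-stable at all independent priors.

\appendix

\section{Dominant Strategies}\label{app:ds}

In a serial dictatorship, an agent whose favorite is taken moves down his list, and Lemma~\ref{lem:menus} does not control the resulting demand. We therefore construct the order differently.

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
Given levels $\lambda:A\to\{0,1,2,\dots\}$, consider the following random sequence of requests. Rounds run from the highest level down to $0$. In round $h$, the agents $a$ with $\lambda(a)\ge h$ are considered in a fixed order. Each independently makes a request with probability $1/8$, using a fresh list drawn from $\psi_a$ and restricted to compatible partners. Let $g_h(b)$ be the probability that $b$ is taken in some round numbered $h$ or higher.

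Start with $\lambda\equiv0$. While some $b$ has $g_{\lambda(b)}(b)>1/2$, raise $\lambda(b)$ by one. A raise inserts one potential request, so by Lemma~\ref{lem:insert} it lowers no value $g_h(b')$. Hence at all times, $\lambda(b)>h$ implies $g_h(b)>1/2$.

To see that the process stops, let $N_h$ be the number of agents with level at least $h$, and let $D_h=\sum_{j\ge h}N_j$. Each request takes at most one agent, so
\[
N_{h+1}/2\le\sum_bg_h(b)\le D_h/8 .
\]
Thus $D_h\ge4(D_{h+1}-D_{h+2})$. If $D_{h+1}\ge2D_{h+2}$, as is trivially true for large $h$, this gives $D_h\ge2D_{h+1}$. By downward induction $D_0\ge2D_1$. Since $D_0=2n+D_1$, we have $D_1\le2n$. But $D_1$ is the number of raises so far. So the process stops, with $g_{\lambda(b)}(b)\le1/2$ for every $b$.

The mechanism orders the agents by decreasing level, breaking ties by the fixed order, and tosses a coin to decide which side chooses. Each agent on that side is called independently with probability $1/8$. In order, the called agents take their favorite compatible unmatched partners. As before, an agent who reports the wrong set of acceptable partners is left unmatched. Truthful reporting is dominant for every realization of the coins.

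Let $a$ be the first member of a coalition $S$, and let $b\in S$ be compatible with $a$. Condition on $P_S$, and on the event that $a$'s side chooses and $a$ is called, which has probability $1/16$. The agents before $a$ are not in $S$, so their lists are still independent draws from the prior. Their requests are thus distributed as a subsequence of the rounds numbered $\lambda(a)$ or higher, in which each such agent $a'$ on the choosing side keeps only the request from round $\lambda(a')$. By Lemma~\ref{lem:insert}, they take $b$ with probability at most $g_{\lambda(a)}(b)\le g_{\lambda(b)}(b)\le1/2$. So given $P_S$, agent $a$ gets $b$ or someone better with probability at least $1/32$.
\end{proof}

\section{Other Markets}\label{app:other}

The proof of Theorem~\ref{thm:four} makes little use of the marriage structure. In the two extensions below, agents draw nonnegative values from known distributions, independently across agents. In each, the first member of any coalition receives a fixed fraction of the most that the coalition could give him, conditional on the values of all its members. Stability then follows as in Lemma~\ref{lem:anchor}.

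\paragraph{Many-to-one matching: a factor of $4$.} Suppose that firm $a$ has $\kappa_a$ positions and additive values for workers, and put $\kappa_a=1$ for workers. For $b\ne a$, let $Q_T(a,b)$ be $1/\kappa_a$ times the probability that $b$ belongs to $a$'s favorite set of at most $\kappa_a$ partners in $T$. Place the remaining mass of each row on the diagonal. Run the procedure of Lemma~\ref{lem:menus} with initial budgets $\kappa_a$. Agent $a$ draws $T_j$ with probability $x_j(a)/\kappa_a$ and requests every member of his favorite set in it. Agent $b$ then receives at most $\kappa_b$ requests in expectation. Direct each request for a firm to a uniformly random position, so that each position and each worker receives at most one request in expectation. The rule of Theorem~\ref{thm:four}, applied to each position and each worker, grants every request with probability $1/2$. The coin toss and additivity give the fraction $1/4$.

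\paragraph{Teams of size at most $d$: a factor of $d^2+1$.} Suppose that agents form disjoint teams of at most $d\ge2$ members, and that each agent has a value for every team containing him. This includes roommate and multi-sided markets. For $b\ne a$, let $Q_T(a,b)$ be $1/(d-1)$ times the probability that $b$ belongs to $a$'s favorite team within $T$, again completing the rows on the diagonal. Apply Lemma~\ref{lem:menus}, and let all agents in order request their favorite team within their menu. Each agent belongs to at most $d$ requested teams in expectation, counting his own. Let $\gamma=1/(d^2+1)$. If every earlier request was granted with probability exactly $\gamma$, then by a union bound any given team is entirely free with some probability $p\ge1-d^2\gamma=\gamma$. Granting a request for it with probability $\gamma/p$ when it is free continues the induction, and gives the fraction $\gamma$.

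\end{document}
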